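\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{conv}[theo]{Convention}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newenvironment{pf}{\par\noindent{\sc Proof.}\ }{\ q.e.d.\par\medskip}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\iu}{\mathrm{i}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

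\begin{document}
\title{A short proof of completeness for reductions\\
of complex coadjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A bihamiltonian structure is a two-dimensional linear family of
Poisson bivectors. It is called complete, or Kronecker, if at a
generic point all nonzero complex combinations of its members have
the same rank. By the Bolsinov--Brailov criterion \cite{bols}, this
is the case in which the local Casimir functions of the family give
integrable systems on the generic symplectic leaves.

A holomorphic symplectic manifold $(M,\omega)$ carries a structure
of the opposite kind. If $c=\omega^{-1}$, the bivector
$c_\la=\la_1c+\la_2\bar c$ is nondegenerate for $\la_1\la_2\ne0$,
and it loses half of its rank on the two coordinate axes. A.~Panasyuk
\cite[Theorem 7.1]{p1} discovered that this jump can disappear under
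reduction. Let $M\subset\g^*$ be a generic coadjoint orbit of a
complex Lie group $G$ with $\codim\Sing\g^*\ge3$, and let $G_0$ be a
real form of $G$. His theorem says that the family $\{c'_\la\}$
induced on a smooth quotient $U/G_0$, $U\subset M$, is complete
outside the image of a certain real algebraic set $\RR$. It also says
that this realization of $\{c'_\la\}$ is minimal, which means that
the $G_0$-orbits are $CR$-isotropic.

Our purpose is to derive both assertions from one elementary
computation in a tangent space. Let $p:U\to U/G_0$ be the projection,
let $\g^z$ be the stabilizer of $z\in\g^*$, and let $r$ be the least
possible value of $\dim\g^z$. We show that
\begin{equation}\label{intro}
r-m\ \le\ \corank c'_\la(p(z))\ \le\ \dim\g^{\la_2z+\la_1\bar z}-m,
\qquad m=\dim(\g^z\cap\g^{\bar z}),
\end{equation}
for every $z\in U$ and {\em every} $\la\ne0$. The upper bound comes
from an explicit injective linear map. If $\la_2z+\la_1\bar z$ is
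regular, the two bounds coincide, and this gives completeness. The
injection is then forced to be onto, and at $\la=(1,0)$ its
surjectivity gives minimality. The result (Theorem~\ref{main}) is
somewhat stronger than the original one. It needs no assumption on
$\codim\Sing\g^*$, and it replaces $\RR$ by a subset $\CC$, which on
a regular orbit is exactly the locus where completeness fails.

Let us compare this with earlier arguments. The proof in \cite{p1}
passes through a completeness criterion for $CR$-generic foliations,
an auxiliary Poisson pair on $\g^*$ and its Casimir functions, the
Gelfand--Zakharevich classification of pairs of bivectors, and a
computation of the $CR$-tangent spaces of the $G_0$-orbits. The
closest later result known to us is \cite[Theorem 3.2]{p2}; see also
\cite{lp}. It is a general criterion for {\em locally free} actions,
which in our setting means $m=0$, and it does not concern minimality.
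There one complexifies the manifold and the action and treats the
nondegenerate bivectors by dual pairs. Each degenerate bivector is
then studied separately, through the stabilizer of one of its
symplectic leaves. For proper actions, a passage to the locally free
case by means of Dirac brackets is given in \cite{mp}. None of these
tools is needed below. In particular, the degenerate bivectors and
the nontrivial stabilizers require no theory of their own.

Section~1 contains the definitions and describes the set $\CC$. In
Section~2 we prove (\ref{intro}). The main theorem is deduced in
Section~3, which ends with comments on its hypotheses and on the
first integrals.

Several ingredients are borrowed. The set $\CC$, the combinations
$\la_2z+\la_1\bar z$ and the use of semicontinuity of rank come from
\cite{p1}, where the model is the argument translation method
\cite{mf}. For $\la_1\la_2\ne0$, the surjectivity in Lemma~\ref{key}
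is a pointwise version of the classical relation between the two
members of a dual pair \cite{w}, which underlies \cite{p2}. The
isotropy statement also follows from the theorem of Duflo and Vergne
\cite{dv} that regular stabilizers are abelian, but we do not use it.
The simplification lies in noticing that the map of Lemma~\ref{key}
remains injective on the coordinate axes, and that this is enough.

\section{Bihamiltonian structures, coadjoint orbits and their
reductions}

All components of a manifold are assumed to have the same dimension.
Bivectors and covectors are complex valued, $b^\sharp$ denotes
contraction of a bivector $b$ in its first argument, and dimensions
are complex unless stated otherwise. The terminology follows
\cite{p1}.

\begin{defi}\label{complete}
Let $b_\la=\la_1b+\la_2\bar b$, $\la\in\C^2$, be a family of Poisson
bivectors on a manifold $X$; it is the complexification of the real
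family spanned by $\re b$ and $\im b$. It is a {\em bihamiltonian
structure} if $b,\bar b$ are linearly independent or if $b=0$ (the
trivial structure). Let $R_0$ be the maximum of $\rank b_\la(x)$ over
all $\la\in\C^2$ and $x\in X$. The family is {\em complete at $x$} if
$\rank b_\la(x)=R_0$ for all $\la\ne0$. It is {\em complete} if this
holds on an open dense subset of $X$.
\end{defi}

A family that is complete at some point is automatically a
bihamiltonian structure: either $R_0=0$ and $b=0$, or no $b_\la$ with
$\la\ne0$ vanishes at that point.

\begin{defi}
Let $\K$ be a real foliation on an open subset of a holomorphic
symplectic manifold $(M,\omega)$. Put
$T^{1,0}_z\K=T_z^\C\K\cap T_z^{1,0}M$. We call $\K$ a {\em generic
$CR$-foliation} if the complex span of $T_z\K$ in $T_zM$ is all of
$T_zM$ for every $z$. In this case $\dim T_z^{1,0}\K$ is constant; it
is the {\em $CR$-dimension} of $\K$. The foliation is
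{\em $CR$-isotropic} if $\omega$ vanishes on each $T_z^{1,0}\K$.
\end{defi}

\begin{nota}
Let $\g_0$ be a nonabelian real Lie algebra and $\g$ its
complexification. Let $G_0$ and $G$ be the corresponding connected,
simply connected groups; both act on $\g^*$ by the coadjoint action.
The bar in $\g$ and $\g^*$ is conjugation with respect to $\g_0$ and
$\g_0^*$. For $z\in\g^*$ define a skew-symmetric map
$$
A_z:\g\to\g^*,\qquad
\langle A_z\xi,\eta\rangle=\langle z,[\xi,\eta]\rangle .
$$
It depends linearly on $z$, and
$\overline{A_z\xi}=A_{\bar z}\bar\xi$. Its kernel is the stabilizer
$\g^z$. The tangent spaces at $z$ to the orbits of $G$ and $G_0$ are
$A_z\g$ and $A_z\g_0$.

Put $r=\min_z\dim\g^z$. A point $z$, or its $G$-orbit, is
{\em regular} if $\dim\g^z=r$. The other points form the set
$\Sing\g^*$. Regularity is preserved by conjugation and by
multiplication by nonzero scalars.

The linear Poisson bivector $c$ on $\g^*$ is given by
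$c(z)(\xi,\eta)=\langle z,[\xi,\eta]\rangle$. On a $G$-orbit $M$ it
is inverse to a holomorphic symplectic form $\omega$. Since $c$ is
holomorphic and $\bar c$ is antiholomorphic, their Schouten bracket
vanishes. So the bivectors $c_\la=\la_1c+\la_2\bar c$ are Poisson.
We denote this family on $M$ by $J$.
\end{nota}

\begin{conv}\label{setting}
From now on $M\subset\g^*$ is a $G$-orbit, and $U\subset M$ is a
nonempty open set such that $U'=U/G_0$ is a manifold. As in
\cite{p1}, this means that the projection $p:U\to U'$ is a surjective
submersion whose fibres are connected open pieces of $G_0$-orbits.
The fibres form a foliation $\K$.

The generators of the $G_0$-action preserve $c$ and $\bar c$. Hence
the $c_\la$-bracket of two functions constant on the fibres is again
constant on the fibres. Thus there are unique Poisson bivectors
$c'_\la$ on $U'$ with
$$
c'_\la(\beta,\gamma)=c_\la(p^*\beta,p^*\gamma).
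$$
They form the {\em reduction} $J'$ of $J$, and $(U,J,\K)$ is called a
{\em realization} of $J'$. For complete $J'$ the realization is
{\em minimal} if $\K$ is a $CR$-isotropic generic $CR$-foliation.
\end{conv}

\begin{defi}
Write $z_\la=\la_2z+\la_1\bar z$. The {\em incompleteness set} is
$$
\CC=\{z\in\g^*:\ z_\la\in\Sing\g^*\mbox{ for some }\la\ne0\}.
$$
It contains $\Sing\g^*$. The {\em Kronecker irregularity set} $\RR$
of \cite[5.18, 5.19]{p1} is obtained by adding to $\CC$ the points
where $\dim(\g^z\cap\g^{\bar z})$ is not minimal. We need only the
inclusion $\CC\subset\RR$.
\end{defi}

\begin{prop}\label{dense}
The set $U\setminus\CC$ is either empty or open and dense in $U$.
\end{prop}

\begin{pf}
The set $\Sing\g^*$ is defined by homogeneous polynomials, namely the
minors of $A_z$ of order $\dim\g-r$. So the condition
$\la_2z+\la_1w\in\Sing\g^*$ defines a Zariski closed subset of
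$\g^*\times\g^*\times\mathbb{P}^1$. Projection along $\mathbb{P}^1$
takes Zariski closed sets to Zariski closed sets
\cite[Ch.~I, \S5.2]{sh}. Substituting $w=\bar z$, we see that $\CC$
is real algebraic. Finally, $M$ is a connected real-analytic
manifold, so a real polynomial that is not identically zero on $M$
cannot vanish on a nonempty open subset of $M$.
\end{pf}

\section{Kernels of the reduced bivectors}

\begin{nota}
Fix $z\in U$ and put $A=A_z$, $B=A_{\bar z}$. We identify the
complexification of the real space underlying $\g^*$ with
$\g^*\oplus\g^*$, so that a real vector $v$ becomes $(v,\bar v)$.
Then
$$
T^\C_zM=A\g\oplus B\g,
$$
and the first summand is $T^{1,0}_zM$. The real tangent vectors to
$\K$ become $(A\zeta,B\zeta)$ with $\zeta\in\g_0$. Therefore
$$
K:=T_z^\C\K=\{(A\zeta,B\zeta):\ \zeta\in\g\}.
$$
The map $\zeta\mapsto(A\zeta,B\zeta)$ has kernel
$\g^z\cap\g^{\bar z}$. It follows that
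$$
m:=\dim(\g^z\cap\g^{\bar z})=\dim\g-\dim_\R U+\dim_\R U'
$$
does not depend on $z\in U$.

Every covector on $T_z^\C M$ can be written as
$$
\alpha_{\xi,\eta}:(u,v)\mapsto
\langle u,\xi\rangle+\langle v,\eta\rangle,\qquad \xi,\eta\in\g .
$$
Since $A$ and $B$ are skew-symmetric, its value on
$(A\zeta,B\zeta')$ is
$-\langle A\xi,\zeta\rangle-\langle B\eta,\zeta'\rangle$. Writing
$K^\perp$ for the annihilator of $K$, we get
\begin{equation}\label{cov}
\alpha_{\xi,\eta}=0\iff A\xi=B\eta=0,\qquad\quad
\alpha_{\xi,\eta}\in K^\perp\iff A\xi+B\eta=0.
\end{equation}
By definition, $c$ and $\bar c$ take the values
$\langle z,[\xi,\xi']\rangle$ and
$\langle\bar z,[\eta,\eta']\rangle$ on the pair
$\alpha_{\xi,\eta},\alpha_{\xi',\eta'}$. In other words,
\begin{equation}\label{sharp}
c_\la^\sharp\alpha_{\xi,\eta}=(\la_1A\xi,\ \la_2B\eta).
\end{equation}

For $\la\ne0$ we shall compare the two spaces
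$$
N_\la=\{\alpha\in K^\perp:\ c_\la^\sharp\alpha\in K\},\qquad
K_\la=\{(u,v)\in K:\ \la_2u+\la_1v=0\}.
$$
The map $p^*$ identifies the complexified cotangent space at $p(z)$
with $K^\perp$, and the kernel of $c'_\la(p(z))$ with $N_\la$. Since
$\la_2A+\la_1B=A_{z_\la}$, the space $K_\la$ is the image of
$\g^{z_\la}\supset\g^z\cap\g^{\bar z}$ under
$\zeta\mapsto(A\zeta,B\zeta)$. Thus
\begin{equation}\label{dims}
\dim N_\la=\corank c'_\la(p(z)),\qquad
\dim K_\la=\dim\g^{z_\la}-m.
\end{equation}
\end{nota}

\begin{lemm}\label{key}
For every $\la\ne0$ the map $c_\la^\sharp$ embeds $N_\la$ in $K_\la$.
If $\la_1\la_2\ne0$, this embedding is onto.
\end{lemm}

\begin{pf}
Let $\alpha=\alpha_{\xi,\eta}\in N_\la$. By (\ref{cov}) we may put
$w=A\xi=-B\eta$, and then (\ref{sharp}) reads
$$
c_\la^\sharp\alpha=(\la_1w,\ -\la_2w).
$$
This vector lies in $K$ and satisfies the equation defining $K_\la$.
It vanishes only if $w=0$, that is, only if $\alpha=0$.

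Now let $\la_1\la_2\ne0$ and $(A\zeta,B\zeta)\in K_\la$. The covector
$\alpha_{\zeta/\la_1,\,\zeta/\la_2}$ lies in $K^\perp$ by
(\ref{cov}), and it is sent to $(A\zeta,B\zeta)$ by (\ref{sharp}).
\end{pf}

\begin{cor}\label{bounds}
For all $z\in U$ and all $\la\ne0$,
$$
r-m\ \le\ \corank c'_\la(p(z))\ \le\ \dim\g^{z_\la}-m .
$$
The right-hand inequality is an equality when $\la_1\la_2\ne0$.
\end{cor}

\begin{pf}
The upper bound and the case of equality follow from
Lemma~\ref{key} and (\ref{dims}). The equality gives the lower bound
for $\la_1\la_2\ne0$. These $\la$ are dense, and a lower bound on the
corank of a matrix is a closed condition, so the bound holds for all
$\la$.
\end{pf}

\section{Main theorem: completeness and minimality}

\begin{theo}\label{main}
Let $M$, $U$ and $p:U\to U'$ be as in Convention~\ref{setting}.
\begin{description}
\item[($i$)] The reduction $J'$ is a bihamiltonian structure complete
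at $p(z)$ whenever $z\in U\setminus\CC$. In particular, it is
complete at every point outside $p(U\cap\RR)$.
\item[($ii$)] If $U\not\subset\CC$, and in particular if
$U\not\subset\RR$, then $J'$ is complete on $U'$ and its realization
$(U,J,\K)$ is minimal.
\item[($iii$)] For every regular orbit $M$, the foliation $\K$ is a
$CR$-isotropic generic $CR$-foliation of $CR$-dimension $r-m$.
\item[($iv$)] If $M$ is regular and $z\in U\cap\CC$, then $J'$ is not
complete at $p(z)$.
\end{description}
\end{theo}

\begin{pf}
($i$) If $z\notin\CC$, then $\dim\g^{z_\la}=r$ for all $\la\ne0$. By
Corollary~\ref{bounds}, $\corank c'_\la(p(z))=r-m$ for all these
$\la$, and no smaller corank occurs anywhere on $U'$. This is
completeness at $p(z)$.

($iii$) The complex span of $T_z\K=A\g_0$ is $A\g=T_zM$, so $\K$ is
generic. Take $\la=(1,0)$. Then $c_\la=c$ and $K_\la=T^{1,0}_z\K$.
The point $z_\la=\bar z$ is regular, so (\ref{dims}) and
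Corollary~\ref{bounds} give $\dim N_\la=\dim K_\la=r-m$. The
embedding of Lemma~\ref{key} is therefore onto. Hence every
$X\in T_z^{1,0}\K$ equals $c^\sharp\alpha$ for some
$\alpha\in K^\perp$, and $\omega(X,Y)=\pm\alpha(Y)=0$ for all
$Y\in T_z^{1,0}\K$.

($ii$) By Proposition~\ref{dense}, $U\setminus\CC$ is open and dense
in $U$. Its image under the surjective submersion $p$ is open and
dense in $U'$, so $J'$ is complete by ($i$). The orbit $M$ is regular
because $\Sing\g^*\subset\CC$, and minimality follows from ($iii$).

($iv$) Choose $\la\ne0$ with $z_\la\in\Sing\g^*$. Since $z$ and
$\bar z$ are regular, $\la_1\la_2\ne0$. By Corollary~\ref{bounds},
the corank of $c'_\la$ at $p(z)$ exceeds $r-m$, whereas that of
$c'_{(1,0)}$ equals $r-m$.
\end{pf}

\begin{rem}
Theorem~\ref{main} contains Theorem 7.1 of \cite{p1}, which is
concerned with generic orbits. A singular orbit lies in $\RR$, so the
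completeness assertions of that theorem are empty for it. Minimality
is established in \cite[Corollary 6.6]{p1} for regular orbits, and
this restriction cannot be removed. Indeed, let
$\g=\mathfrak{sl}(2,\C)\oplus\mathfrak{sl}(2,\C)$,
$\g_0=\{(\xi,\bar\xi)\}$, and $U=M=O\times\{0\}$, where $O$ is a
nonzero coadjoint orbit of $SL(2,\C)$. Then $G_0$ is transitive on
$M$ and $J'$ is trivial. The only leaf of $\K$ is $M$ itself, which
is not $CR$-isotropic.
\end{rem}

The next example shows that replacing $\RR$ by $\CC$ brings in new
orbits.

\begin{exa}
Take the 14-dimensional algebra of \cite[Example 5.20]{p1}. Its real
form has the basis $p_1,p_2,q_j,f_j,g_j$, $1\le j\le4$, with nonzero
brackets $[p_1,q_j]=f_j$ and $[p_2,q_j]=g_j$. The coordinate vectors
$f,g\in\C^4$ are constant on orbits. A point is regular exactly when
$f,g$ are linearly independent, and $r=10$. Let $M$ be an orbit with
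$$
f=(1,\iu,0,0),\qquad g=(0,1,\iu,0).
$$
At $z_\la$ these vectors become $(s,t,0,0)$ and $(0,s,t,0)$, where
$s=\la_1+\la_2$ and $t=\iu(\la_2-\la_1)$. They are independent for
all $\la\ne0$, so $M\cap\CC=\emptyset$. On the other hand,
$f,g,\bar f,\bar g$ span only a three-dimensional space. Thus $m=9$
on $M$, while the minimal value on $\g^*$ is $8$, and $M\subset\RR$.
The group $G_0$ acts on $M\cong\C^4$ by translations, and
$M/G_0\cong\R^3$. By Theorem~\ref{main} the reduction is complete
everywhere, with corank $1$.
\end{exa}

We end with the first integrals of $J'$, which were found in
\cite[Proposition 7.2]{p1} and can be read off from the same lemma.

\begin{rem}
Let $\la_1\la_2\ne0$, let $z_\la$ be regular, and let $h$ be a
holomorphic Casimir function of $c$ near $z_\la$. The differential of
the function $z\mapsto h(z_\la)$ on $M$ is
$\alpha_{\la_2\zeta,\,\la_1\zeta}$, where
$\zeta=dh(z_\la)\in\g^{z_\la}$. Up to the factor $\la_1\la_2$, this
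is the element of $N_\la$ used in the proof of Lemma~\ref{key}. At a
regular point the differentials of the local Casimir functions fill
the whole stabilizer. Hence the functions $h(\la_2z+\la_1\bar z)$
descend locally to Casimir functions of $c'_\la$, and their
differentials span its kernel.
\end{rem}

\end{document}
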